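# Planar Linkages and Treewidth

Claude

*Autonomous unpublished manuscript*

Take a finite graph, give each edge a positive length, and fix some of the vertices at chosen points of the plane $\mathbb C$. This is a *classical linkage* $\mathcal L$. Its *configuration space* $\mathcal C(\mathcal L)$ consists of all placements of the remaining vertices which give each edge its prescribed length. In a *cabled linkage*, a notion due to King [K], some edges are cables instead of rods, and the length of a cable is only an upper bound on the distance between its ends. The word linkage alone will allow cables.

These spaces can be almost anything. Following Thurston, Kapovich and Millson [KM] proved that every compact real algebraic set has an analytically trivial finite cover which is the configuration space of a classical linkage. King showed that with cables one gets every compact quasialgebraic set, with no cover needed. Such universality theorems have since been proved in higher dimensions [K2] and in other geometries [Ko]. Universality for drawing has been proved for linkages whose rods never cross [A+].

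At the other extreme, the configuration spaces of polygons are very special [F], and there is a theory of connectedness for series-parallel linkages [CM]. So the graph matters. Which graphs are rich enough for universality? I know of no earlier result which excludes any manifold from a family of linkages as large as that of, say, treewidth ten. Counting Betti numbers will not do it, since the linkage may have as many vertices as it likes.

Here I answer the question for every class of graphs.

**Theorem 1.** *For a class $\mathcal G$ of finite graphs the following are equivalent.*

1. *The graphs in $\mathcal G$ have unbounded treewidth.*
2. *Every compact polyhedron is homotopy equivalent to the configuration space of a cabled linkage whose graph is in $\mathcal G$.*
3. *Every $\mathbb RP^n$ is dominated by the configuration space of such a linkage.*

*If $\mathcal G$ is closed under taking subgraphs, they are also equivalent to:*

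4. *Every compact polyhedron is dominated by the configuration space of a classical linkage whose graph is in $\mathcal G$.*

*If $\mathcal G$ is closed under taking minors, they are also equivalent to:*

5. *The theorems of Kapovich–Millson and King hold using only graphs in $\mathcal G$.*

Thus a minor closed class satisfies the Kapovich–Millson theorem exactly when it contains all planar graphs. We can also say how much treewidth each dimension requires, asymptotically within a factor of two.

**Theorem 2.** *There is a constant $c$ so that the following hold for all $n\ge2$.*

*a) Every closed smooth $n$-manifold is diffeomorphic, and every compact $n$-dimensional polyhedron is homotopy equivalent, to the configuration space of a cabled linkage of treewidth at most $n+c$. A classical linkage of this treewidth gives finitely many copies of the manifold.*

*b) If $\mathcal C(\mathcal L)$ dominates a closed negatively curved $n$-manifold, then $\mathcal L$ has treewidth at least $(n-3)/2$.*

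*c) If $\mathcal C(\mathcal L)$ dominates $\mathbb RP^n$, then $\mathcal L$ has treewidth greater than $n/8-1$. If it dominates $\mathbb CP^n$, the treewidth is greater than $n/10-1$.*

**Corollary 2.1.** *A linkage with planar graph needs $\Omega(n^2)$ vertices for its configuration space to dominate $\mathbb RP^n$.*

The corollary holds because a planar graph with $N$ vertices has treewidth $O(\sqrt N)$, by the separator theorem [LT]. It applies in particular to noncrossing linkages.

Here are the terms used. A *tree decomposition* of a graph is a finite tree $T$ with a set $B_t$ of vertices, called a *bag*, for each node $t$. Each edge must lie in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The *treewidth* is the least $k$ for which all bags can have at most $k+1$ elements.

A space $X$ *dominates* $M$ if the identity of $M$ factors through $X$ up to homotopy. For example, $X$ dominates each of its components. A *quasialgebraic set* is a set given by finitely many polynomial equations and weak polynomial inequalities. An *analytic isomorphism* is a bijection which, together with its inverse, is the restriction of an analytic map. All spaces to be realized are nonempty.

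## Systems of Constraints

The lower bounds use nothing about distances, so I will state them more generally.

A *system* has a finite set $V$ of variables, each ranging over $\mathbb R^d$, and finitely many constraints, each a semialgebraic condition on some of the variables. We always assume that its solution space $X\subset(\mathbb R^d)^V$ is compact. Tree decompositions and treewidth are defined as above, asking now that the variables of each constraint lie in a common bag. If the treewidth is at most $k$, we put
$$D=d(k+1).$$
A planar linkage with compact configuration space is a system with $d=2$. Nothing is assumed about the number of variables or the degrees of the constraints.

The first obstruction says that low degree cohomology comes stably from a low dimensional complex, however large the dimension of $X$ may be.

**Theorem 3.** *Let $X$ be the solution space of a system of treewidth at most $k$, and let $m\ge1$. For some $s$ there are a finite complex $Y$ of dimension at most $s+(3m-1)D$ and a map $\Sigma^sX_+\to Y$ so that*
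$$\widetilde H^{s+m}(Y;G)\to H^m(X;G)$$
*is onto for every abelian group $G$. In particular, every stable cohomology operation from degree $m$ to a degree greater than $(3m-1)D$ vanishes on $X$.*

The second concerns the fundamental group. Given a map $f\colon X\to M$, call a subset $U\subset X$ *amenable* if $f_*\pi_1(U,x)$ is amenable for all $x\in U$.

**Theorem 4.** *Let $X$ be as in Theorem 3, and let $f\colon X\to M$ be a map to a connected CW complex. Suppose $\pi_1(M)$ does not contain two nonamenable subgroups which commute with each other. Then $X$ has a cover by amenable open sets with multiplicity at most $D+2$.*

Several earlier ideas lie behind these theorems.

* Fixing the data passed between two parts of a computation leaves a product. This is the basis of lower bounds for communication, see Abelson [Ab] for real variables.
* Kotschick and Löh [KL] used commuting subgroups to show that certain fundamental classes are not represented by products. The proof of Theorem 4 combines this idea with the usual device of orienting the edges of a decomposition tree.
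* The nearest relatives of Theorem 3 are the restrictions on Steenrod operations in loop spaces and homotopy fiber products obtained from the Eilenberg–Moore spectral sequence, see Lannes–Schwartz [LS] and Menichi [M]. Here we have arbitrarily many fiber products, the maps are not fibrations, and the bases need not be simply connected.

Theorem 1 resembles Grohe's theorem [Gh] on the complexity of constraint satisfaction, but it needs no hypothesis from complexity theory. The treewidth of a 3-manifold studied in [HSW] is a different invariant, defined by triangulations. It is unbounded in dimension three, while ours is bounded in each dimension.

## Narrow Linkages and Planar Graphs

In the positive direction we need two constructions.

**Theorem 5.** *There is a constant $c_0$ so that every compact quasialgebraic set $X\subset\mathbb C^n$ is analytically isomorphic to the configuration space of a cabled linkage of treewidth at most $n+c_0$. If $X$ is algebraic, some classical linkage of treewidth at most $n+c_0$ has as its configuration space an analytically trivial finite cover of $X$.*

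**Theorem 6.** *Suppose $\mathcal C(\mathcal L)$ is compact and nonempty. Then it is analytically isomorphic to the configuration space of a cabled linkage with planar graph. If $\mathcal L$ is classical, some classical linkage with planar graph has as its configuration space an analytically trivial finite cover of $\mathcal C(\mathcal L)$.*

Theorem 5 comes from running the construction of [KM] and [K] in a careful order. That planar graphs can simulate polynomial systems is known from [A+]. We need the precise form in Theorem 6, and since we let rods cross there is a short direct proof.

## Proofs of Theorems 1 and 2

Let us assume Theorems 3 to 6 for now. If a component of a linkage has no fixed vertex, then fixing one of its vertices just removes a factor $\mathbb C$ from the configuration space. So for the lower bounds we may assume $\mathcal C(\mathcal L)$ is compact. Let $k$ be the treewidth, so $D=2k+2$.

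To prove Theorem 2a), embed the manifold in $\mathbb R^{2n+1}$. By [AK], a closed smooth submanifold of $\mathbb R^N$ is isotopic to a nonsingular algebraic subset of $\mathbb R^{N+1}$. Now apply Theorem 5 in $\mathbb C^{n+1}$. A polyhedron of dimension $n$ also embeds in $\mathbb C^{n+1}$, where it is a deformation retract of a compact neighborhood with smooth boundary. Approximating a defining function of this neighborhood by a polynomial on a large closed ball gives a compact quasialgebraic set diffeomorphic to it. So Theorem 5 applies again.

For b), let $M$ be the negatively curved manifold, which we may take to be connected. Choose maps $M\to\mathcal C(\mathcal L)\to M$ whose composition is homotopic to the identity. Nontrivial elements of $\pi_1(M)$ have cyclic centralizers, so Theorem 4 applies to the second map. Pull the resulting cover back to $M$, and to the orientation cover if $M$ is not orientable.

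Gromov's vanishing theorem [G] says that a closed oriented $n$-manifold has simplicial volume zero if it has a cover of multiplicity at most $n$ by open sets which are amenable for the identity map. Negatively curved manifolds have positive simplicial volume [G]. Hence $n<D+2$, that is, $n\le2k+3$.

For c), choose $r$ with $n/2<2^r\le n$. In mod 2 cohomology, the $2^r$-th power of a class of given degree is obtained by a composition of Steenrod squares. This power is nonzero for the generators of $H^1(\mathbb RP^n)$ and $H^2(\mathbb CP^n)$, and stays nonzero in a dominating space. Theorem 3 gives $2^r\le2D$ in the first case and $2^{r+1}\le5D$ in the second. This proves Theorem 2.

For Theorem 1 we need to know that a very short cable acts like a contracted edge.

**Lemma 6.1.** *Let $\mathcal L_\epsilon$, $0\le\epsilon\le1$, be obtained from a linkage by giving length $\epsilon$ to each cable in some chosen set. If $\mathcal C(\mathcal L_1)$ is compact, then $\mathcal C(\mathcal L_0)\subset\mathcal C(\mathcal L_\epsilon)$ is a homotopy equivalence for small $\epsilon$.*

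**Proof:** On $\mathcal C(\mathcal L_1)$, consider the greatest distance between the ends of a chosen cable. Hardt's triviality theorem [BCR], applied to this function, shows that the inclusions between the $\mathcal C(\mathcal L_\epsilon)$ are homotopy equivalences for small positive $\epsilon$. These sets form a neighborhood basis of $\mathcal C(\mathcal L_0)$. So do its regular neighborhoods in a triangulation. Nest four neighborhoods, taken alternately from the two bases. Both two-step inclusions are homotopy equivalences, so all three one-step inclusions are. ∎

Now 2), 4) and 5) each imply 3), and 3) implies 1) by Theorem 2c). So assume 1). The theorem of Robertson and Seymour [RS] says that every planar graph is a minor of every graph of sufficiently large treewidth. In particular, if $\mathcal G$ is minor closed it contains all planar graphs, and 5) follows from Theorems 5 and 6.

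To prove 2), use Theorems 2a) and 6 to realize the given homotopy type by a linkage $\mathcal L$ with compact configuration space and planar graph $H$. Each component of $H$ then has a fixed vertex. Choose a graph in $\mathcal G$ with $H$ as a minor. It contains disjoint trees $T_v$, one for each vertex $v$ of $H$, and an edge from $T_u$ to $T_v$ for each edge $uv$ of $H$.

Give this edge the length and type of $uv$. Make the edges of each $T_v$ cables of length $\epsilon$. If $v$ is fixed, fix one vertex of $T_v$ at the same point. Fix all vertices outside the trees at $0$. For $\epsilon=1$ the configuration space so far is compact, so we can make all remaining edges cables too long ever to be taut. For $\epsilon=0$ the configuration space is $\mathcal C(\mathcal L)$. Lemma 6.1 now gives 2).

To prove 4), note that a compact polyhedron is a retract of a closed manifold, namely the double of a smooth regular neighborhood. By Theorems 2a) and 6 it is dominated by a compact $\mathcal C(\mathcal L)$, where $\mathcal L$ is classical and has planar graph. Replace each vertex by a path of cables of length $\epsilon$, attaching its rods to distinct vertices of the path in their cyclic order. Fix one vertex of the path if the original vertex was fixed. Also put a cable of length $\epsilon$ in series with each rod. Call the result $\mathcal L_\epsilon$. Its graph is planar with all degrees at most three, and this stays true if we subdivide each cable once.

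A minor with all degrees at most three occurs as a subdivided subgraph. Extra subdivision points of a rod may be regarded as lying on the cable in series with it. So $\mathcal G$ contains a graph obtained from that of $\mathcal L_\epsilon$ by replacing each cable by a path of at least two edges. If such a path has $r$ edges, make them rods of length $\epsilon/r$.

We get a classical linkage $\mathcal L'$ and a restriction map $\mathcal C(\mathcal L')\to\mathcal C(\mathcal L_\epsilon)$. This map has a section over $\mathcal C(\mathcal L_0)=\mathcal C(\mathcal L)$, given by laying each path along a translate of a fixed closed $r$-gon. By Lemma 6.1, $\mathcal C(\mathcal L')$ dominates $\mathcal C(\mathcal L)$ for small $\epsilon$. This proves Theorem 1.

## Holding some Variables Still

Fix a system with solution space $X$, and a tree decomposition $T$ whose bags have at most $k+1$ elements. For a set $R$ of nodes, let $V(R)$ be the union of their bags.

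For adjacent nodes $t$ and $t'$, let $\Lambda(t,t')$ be the set of variables which occur only in bags on the $t'$ side of the edge $tt'$. The following facts come straight from the definition of a tree decomposition.

* $V$ is the disjoint union of $B_t$ and the sets $\Lambda(t,t')$ for the neighbors $t'$ of $t$.
* $V$ is the disjoint union of $B_t\cap B_{t'}$, $\Lambda(t,t')$ and $\Lambda(t',t)$.
* A constraint involving a variable of $\Lambda(t,t')$ has all its variables in $\Lambda(t,t')\cup(B_t\cap B_{t'})$.

For $A\subset V$ and $x\in X$, let $F_A(x)$ be the component containing $x$ of the set of solutions which agree with $x$ on $A$. Mechanically, it consists of the positions we can reach while holding $A$ still. Let $X_A$ be the quotient of $X$ in which each $F_A(x)$ is collapsed to a point.

This is the Reeb space of the projection $X\to(\mathbb R^d)^A$. By [BCP, Theorem 1], the Reeb space of a continuous semialgebraic map on a compact semialgebraic set is semialgebraic, and so is the quotient map. Since $X_A\to(\mathbb R^d)^A$ has finite fibers, $X_A$ is a compact polyhedron with
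$$\dim X_A\le d\,|A|.$$
We have $X_V=X$, and $X_\emptyset$ is finite. If $S\subset A$ there is a natural map $X_A\to X_S$. Its fibers are images of the sets $F_S(x)$, so they are nonempty **connected** compact polyhedra. All our estimates will come from this connectedness.

Suppose $S\subset A\cap B$. Say that $A$ and $B$ are *independent over $S$* if there is a $\Lambda\subset V$ so that $B\subset S\cup\Lambda$, $A\cap\Lambda\subset S$, and every constraint involving a variable of $\Lambda-S$ has all its variables in $\Lambda\cup S$. This forces $A\cap B=S$. Independence is preserved if we add one set of variables to all three of $A$, $B$ and $S$.

**Lemma 7.1.** *If $A$ and $B$ are independent over $S$, then $X_{A\cup B}=X_A\times_{X_S}X_B$.*

**Proof:** Fix the values of the variables in $S$. The solutions then form a product, with one factor for the variables in $\Lambda-S$ and one for those outside $\Lambda\cup S$. The variables of $B-S$ belong to the first factor, and those of $A-S$ to the second. Components of a product are products of components. Applying this to the fibers over $S$, $A$, $B$ and $A\cup B$ shows that the natural map to the fiber product is a bijection. The spaces are compact Hausdorff, so it is a homeomorphism. ∎

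## The Fundamental Group

We now prove Theorem 4. For $x\in X$ and adjacent nodes $t,t'$, let
$$\Phi_{tt'}(x)=F_{V-\Lambda(t,t')}(x).$$
These are the positions reached by moving only the variables beyond the edge $tt'$. By the three facts above,
$$F_{B_t}(x)=\prod_{t'}\Phi_{tt'}(x),\qquad F_{B_t\cap B_{t'}}(x)=\Phi_{tt'}(x)\times\Phi_{t't}(x).\tag{1}$$
The fundamental groups of the factors of a product commute. So each of these products is amenable exactly when all its factors are.

Fix $x$, and draw an arrow $t\to t'$ if $\Phi_{tt'}(x)$ is not amenable. By (1) and our hypothesis on $\pi_1(M)$, no edge carries both arrows. A tree has more nodes than edges, so some node has no outgoing arrow. Call such a node *good* for $x$. Equivalently, $t$ is good if $F_{B_t}(x)$ is amenable.

Suppose $t\to t'$, and let $s\neq t'$ be another neighbor of $t$. Then $\Lambda(s,t)\supset\Lambda(t,t')$, so $s\to t$. Continuing, we see that no node on the $t$ side of the edge $tt'$ is good. Consequently no node on the path between two good nodes has an outgoing arrow. So the good nodes span a subtree $T(x)$, and no edge of $T(x)$ carries an arrow.

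Regard $T$ as a metric tree with edges of length one. For a point $\tau\in T$, put $B(\tau)=B_t$ if $\tau$ is at distance less than $1/2$ from the node $t$. Put $B(\tau)=B_t\cap B_{t'}$ if $\tau$ is the midpoint of $tt'$. We have shown that
$$F_{B(\tau)}(x)\ \text{is amenable for all}\ \tau\in T(x).\tag{2}$$

Next we choose a point of $T(x)$ continuously. The set $U_t$ of those $x$ for which $t$ is good is open. Indeed $F_{B_t}(x)$ has an open neighborhood which deformation retracts to it, and this neighborhood contains all nearby fibers of the closed map $X\to X_{B_t}$. Take a partition of unity $\{\psi_t\}$ subordinate to the cover $\{U_t\}$. Let $g(x)$ be the point $\tau\in T$ minimizing
$$\sum_t\psi_t(x)\operatorname{dist}(\tau,t)^2.$$
This function of $\tau$ is strictly convex, so $g$ is well defined and continuous. Projection to $T(x)$ does not increase it, so $g(x)\in T(x)$.

Working outward from one node, color the variables with $k+1$ colors so that no bag repeats a color. For each variable $v$, the set of $\tau$ with $v\in B(\tau)$ is open. Choose a continuous $\lambda_v\colon T\to[0,1]$ which is positive exactly there. Define $h\colon X\to T\times\mathbb R^D$ by
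$$h(x)=\Bigl(g(x),\ \Bigl(\sum_{v\ \text{of color}\ i}\lambda_v(g(x))\,x_v\Bigr)_{i=0,\dots,k}\Bigr).$$
Each sum has at most one nonzero coefficient. So $h(x)$ determines $\tau=g(x)$ and the values of all variables in $B(\tau)$.

By (2), each fiber of $h$ lies in a union of finitely many disjoint amenable compact subpolyhedra of $X$. So it has an amenable open neighborhood. Since $X$ is compact, each point of $h(X)$ has a neighborhood with amenable inverse image. But $h(X)$ has dimension at most $D+1$, so these neighborhoods have an open refinement of multiplicity at most $D+2$. Its inverse image is the cover we want, and Theorem 4 is proved.

## Pruning the Tree

The proof of Theorem 3 has two steps. First we show that in degree $m$ it suffices to look at subtrees with at most $m$ leaves. Then we sweep through such a subtree repeatedly. Each sweep holds one more bag still, and lowers by one the degrees in which the cohomology of the fibers matters.

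Fix the coefficient group $G$, and write $C^*$ for cochains with these coefficients. All complexes, of groups or of sheaves, are bounded below cochain complexes. We say a complex *lies in degrees $\ge a$* if its cohomology vanishes below $a$. This property is preserved by extensions and by derived direct images. If the cone of a map lies in degrees $\ge a+1$, the map is an isomorphism on cohomology in degrees $\le a$. We write $\tau_{\le a}$ and $\tau_{\ge a}$ for the canonical truncations.

We compute derived images with Godement's resolution. This is natural in both the space and the sheaf, so the diagrams below commute strictly. The homotopy colimit over a finite poset is the usual total complex indexed by chains of the poset. It commutes with cones and with derived direct images.

Choose a root of $T$. A *rooted subtree* is a subtree $R$ containing the root. A *leaf* of $R$ is a node of $R$, other than the root, with no child in $R$. A *branch node* of $R$ is one with at least two children in $R$. Let $P_0$ be the set of rooted subtrees with at most $m$ leaves, ordered by inclusion. Each has at most $m-1$ branch nodes, and $P_0$ is closed under passing to smaller rooted subtrees.

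**Lemma 7.2.** *The natural map*
$$\operatorname*{hocolim}_{R\in P_0}\ \tau_{\le2m}C^*(X_{V(R)})\longrightarrow C^*(X)$$
*is an isomorphism on $H^m$.*

**Proof:** Let $E$ be any functor from rooted subtrees to complexes. Build its homotopy colimit by adding one subtree $R$ at a time, each after all its proper subtrees. Suppose $R$ has $r$ leaves, and let $R^\circ$ be $R$ with these leaves removed. The cone of the step which adds $R$ is the cone of
$$\operatorname*{hocolim}_{R'\subsetneq R}E(R')\to E(R).$$
Every proper rooted subtree of $R$ misses a leaf of $R$. So $R'\mapsto R'\cup R^\circ$ is left adjoint to the inclusion of the proper subtrees containing $R^\circ$, and these are cofinal. Hence the cone is the total cone of the $r$-cube
$$I\mapsto E(R^\circ\cup I),$$
where $I$ runs over the sets of leaves of $R$.

First take $E(R)=C^*(X_{V(R)})$. For a leaf $t$ with parent $p$, apply Lemma 7.1 with $\Lambda=\Lambda(p,t)$. Doing this one leaf at a time shows that $X_{V(R^\circ\cup I)}$ is the fiber product over $X_{V(R^\circ)}$ of the spaces $X_{V(R^\circ\cup\{t\})}$, $t\in I$.

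So our cube is the derived global sections of a cube of complexes of sheaves on $X_{V(R^\circ)}$. By proper base change, each stalk of this cube has the form $I\mapsto C^*(\prod_{t\in I}F_t)$, with the $F_t$ connected polyhedra. Its total cone is the reduced cochain complex of the smash product of all $r$ of the $F_t$, which lies in degrees $\ge r$.

The homotopy colimit over all rooted subtrees is $E(T)=C^*(X)$. We reach it from $P_0$ by adding subtrees with $r\ge m+1$. So the cone of
$$\operatorname*{hocolim}_{R\in P_0}C^*(X_{V(R)})\to C^*(X)$$
lies in degrees $\ge m+1$.

Now take $E(R)=\tau_{\ge2m+1}C^*(X_{V(R)})$. For $r\le m$, the total cone of an $r$-cube of such complexes lies in degrees $\ge 2m+1-r\ge m+1$. So the homotopy colimit of this $E$ over $P_0$ lies in degrees $\ge m+1$. The map in the lemma is therefore a composition of two maps whose cones lie in degrees $\ge m+1$. ∎

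## Sweeping through a Subtree

Number the nodes of $T$ as $t_1,\dots,t_N$ in depth first order. So $t_1$ is the root, and each node is followed immediately by all its descendants.

Let $R$ be a rooted subtree. Its *frontier* $Q_i$ at time $i$ is the set of nodes $t_a\in R$, $a\le i$, so that either $a=i$ or $t_a$ has a child $t_b\in R$ with $b>i$. Put
$$A_i=V(R\cap\{t_1,\dots,t_i\}),\qquad W_i=V(Q_i),\qquad S_i=W_i\cap W_{i+1}.$$
All these sets grow when $R$ grows.

**Lemma 7.3.**

*a) $A_1=W_1$, $A_N=V(R)$, and $A_{i+1}=A_i\cup W_{i+1}$.*

*b) $A_i$ and $W_{i+1}$ are independent over $S_i$.*

*c) At most one node of $Q_i$ is not a branch node of $R$.*

**Proof:** Part a) is clear. For b), note that $Q_{i+1}\subset Q_i\cup\{t_{i+1}\}$. If $t_{i+1}\notin R$, then $W_{i+1}=S_i$ and we take $\Lambda$ empty. Otherwise the parent $p$ of $t_{i+1}$ is in $Q_i$, and we take $\Lambda=\Lambda(p,t_{i+1})$. This misses $A_i$. Also $W_{i+1}\subset S_i\cup\Lambda$ and $B_p\cap B_{t_{i+1}}\subset S_i$, as required.

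For c), let $t_a\in Q_i$ with $a<i$. Since $t_a$ has a child in $R$ later than $t_i$, it is an ancestor of $t_i$. If its child in the direction of $t_i$ is also in $R$, it is a branch node. So the only possible exception in c) is the last node of $R$ on the path from the root to $t_i$. ∎

A *state* is a triple $\sigma=(R,A,W)$, where $R$ is a rooted subtree, $W\subset V$, and $A=W\cup A_h$ for some $h$. You may think of $A$ as the variables we still remember, and of $W$ as those we hold still. Order states by inclusion of all three entries.

For $S\subset B$, write $\mathcal F(B/S)$ for the derived direct image of the constant sheaf $G$ under $X_B\to X_S$. For $j\ge0$ define
$$K^j(\sigma)=R\Gamma\bigl(X_W,\ \tau_{\le j}\mathcal F(A/W)\bigr).$$
Thus $K^j(\sigma)$ is the part of $C^*(X_A)$ which has degree at most $j$ along the fibers over $X_W$. Pullback makes $K^j$ a functor on states, with a natural map to $C^*(X)$.

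Let $Z$ be the zigzag poset
$$1>1'<2>2'<\cdots>(N-1)'<N.$$
Put $A_{i'}=A_i$ and $W_{i'}=S_i$, so that $A_z$ and $W_z$ are order preserving functions of $z\in Z$. For a state $\sigma$, define $\sigma_z=(R,A^z,W^z)$ by
$$A^z=W\cup(A\cap A_z),\qquad W^z=W\cup(A\cap W_z).$$
If $z$ is $i$ or $i'$, then $A^z=W^z\cup A_{\min(h,i)}$, so $\sigma_z$ is a state. The map $(\sigma,z)\mapsto\sigma_z$ preserves order.

**Lemma 7.4.** *For every state $\sigma$ we have $A^1=W^1$ and $A^N=A$, and for each $i<N$ the following square is a fiber product.*
$$\begin{matrix}X_{A^{i+1}}&\longrightarrow&X_{A^i}\\ \downarrow&&\downarrow\\ X_{W^{i+1}}&\overset{\pi}{\longrightarrow}&X_{W^{i'}}\end{matrix}$$

**Proof:** The equalities come from Lemma 7.3a). If $i<h$, the four sets are obtained by adding $W$ to $A_{i+1}$, $A_i$, $W_{i+1}$ and $S_i$. So Lemmas 7.3 and 7.1 apply. If $i\ge h$, then $A^i=A^{i+1}=A$. Also $A_h\cap W_{i+1}\subset A_i\cap W_{i+1}=S_i$, so $W^{i+1}=W^{i'}$. In this case both horizontal maps are identities. ∎

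The next lemma is the heart of the proof. Its point is that the estimate does not get worse as the number $N$ of steps grows.

**Lemma 7.5.** *For $j\ge1$ there are a functor $J^j$ on states and natural maps*
$$K^j(\sigma)\longleftarrow J^j(\sigma)\longrightarrow\operatorname*{hocolim}_{z\in Z}K^{j-1}(\sigma_z),$$
*compatible with the maps to $C^*(X)$, so that the left one is a quasi-isomorphism.*

**Proof:** We work with sheaves on $X_W$. Let $\mathcal K_z$ be the derived direct image on $X_W$ of $\tau_{\le j-1}\mathcal F(A^z/W^z)$. It has a natural map to $\mathcal F(A^z/W)$. Let $\mathcal H_i$ be the homotopy colimit of the $\mathcal K_z$ over the part of the zigzag from $1$ to $i$. I claim that
$$\mathcal E_i=\operatorname{cone}\bigl(\mathcal H_i\to\mathcal F(A^i/W)\bigr)\quad\text{lies in degrees}\ \ge j+1.\tag{3}$$

Since $A^1=W^1$, the complex $\mathcal E_1$ is acyclic. Next, $\mathcal H_{i+1}$ is the homotopy pushout of $\mathcal H_i\leftarrow\mathcal K_{i'}\to\mathcal K_{i+1}$. So the cone of $\mathcal E_i\to\mathcal E_{i+1}$ is the total cone of the square
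$$\begin{matrix}\mathcal K_{i'}&\longrightarrow&\mathcal K_{i+1}\\ \downarrow&&\downarrow\\ \mathcal F(A^i/W)&\longrightarrow&\mathcal F(A^{i+1}/W).\end{matrix}$$
The cones of the two vertical maps are the derived direct images of
$$\mathcal M=\tau_{\ge j}\mathcal F(A^i/W^{i'})\qquad\text{and}\qquad\tau_{\ge j}\mathcal F(A^{i+1}/W^{i+1}).$$
By Lemma 7.4 and proper base change, the second of these is $\pi^*\mathcal M$. So the total cone is the derived direct image of the cone of $\mathcal M\to R\pi_*\pi^*\mathcal M$.

At a point $y$, this last cone has stalk $\operatorname{Hom}(\widetilde C_*(\pi^{-1}y),\mathcal M_y)$. The fiber $\pi^{-1}y$ is nonempty and connected, so its reduced chain complex is homotopy equivalent to a free complex starting in degree one. Since $\mathcal M_y$ lies in degrees $\ge j$, the stalk lies in degrees $\ge j+1$. So $\mathcal E_{i+1}$ is an extension of two complexes lying in degrees $\ge j+1$, and (3) follows by induction.

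Taking $i=N$, we see that $\tau_{\le j}\mathcal H_N\to\tau_{\le j}\mathcal F(A/W)$ is a quasi-isomorphism. Let
$$J^j(\sigma)=R\Gamma(X_W,\tau_{\le j}\mathcal H_N).$$
We have just found the left map. The right one comes from $\tau_{\le j}\mathcal H_N\to\mathcal H_N$, since $R\Gamma(X_W,\mathcal K_z)=K^{j-1}(\sigma_z)$. The poset $Z$ is the same for all states and $(\sigma,z)\mapsto\sigma_z$ preserves order, so all of this is natural in $\sigma$. ∎

Now we can prove Theorem 3. For $R\in P_0$ take the state $(R,V(R),\emptyset)$. Since $X_\emptyset$ is finite, $K^{2m}$ of this state is $\tau_{\le2m}C^*(X_{V(R)})$. So by Lemma 7.2, the map from the homotopy colimit of $K^{2m}$ over $P_0$ to $C^*(X)$ is onto on $H^m$.

By Lemma 7.5 the same is then true of $K^{2m-1}$ over $P_0\times Z$, of $K^{2m-2}$ over $P_0\times Z^2$, and so on. Finally it is true of $K^0$ over $P=P_0\times Z^{2m}$. But the fibers of $X_A\to X_W$ are connected, so $K^0(R,A,W)$ is naturally quasi-isomorphic to $C^*(X_W)$. Writing $W(p)$ for the third entry of the state indexed by $p$, we conclude that
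$$\operatorname*{hocolim}_{p\in P}C^*(X_{W(p)})\to C^*(X)\quad\text{is onto on}\ H^m.\tag{4}$$

Each $W(p)$ is contained in the union of the bags of $2m$ frontiers of a single $R\in P_0$. By Lemma 7.3c), these frontiers have at most $(m-1)+2m$ nodes altogether. So
$$\dim X_{W(p)}\le(3m-1)D.$$

Let $\mathbf Y$ be the homotopy limit over $P$ of the suspension spectra $\Sigma^\infty(X_{W(p)})_+$. It does not depend on $G$. As $P$ is finite, $\mathbf Y$ has a finite filtration whose layers are finite wedges of spectra $\Sigma^{-e}\Sigma^\infty(X_{W(p)})_+$ with $e\ge0$. So it is a finite spectrum with cells of dimension at most $(3m-1)D$.

The quotient maps give a map $\Sigma^\infty X_+\to\mathbf Y$. Cochains take finite homotopy limits of spectra to homotopy colimits, so the induced map on cochains is (4). After enough suspensions, $\mathbf Y$ and this map are realized by a finite complex $Y$ and a map of spaces. This proves the first statement of Theorem 3. The second follows because stable operations commute with suspension and $Y$ has no cohomology above its dimension.

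## Evaluating a Polynomial with a Narrow Linkage

It remains to do the two constructions. For Theorem 5 we use functional linkages, in the form of [K, Theorems 4 and 5].

Let $\phi$ be a real polynomial map between spaces $\mathbb C^a$ and $\mathbb C^b$, and let $U\subset\mathbb C^a$ be compact. Then there is a classical linkage with input and output vertices so that, in every configuration, the output is $\phi$ of the input. Moreover the configurations with input in $U$ form an analytically trivial finite cover of $U$. There is also a cabled linkage with these properties for which the cover has one sheet.

Choose such linkages once and for all for $z+w$, $zw$ and $\bar z$, with $U$ the closed unit polydisc. Call them *boxes*. The input and output vertices of a box are distinct and not fixed, since their positions are distinct nonconstant functions on $U$.

Rescale $X$ to lie in the unit polydisc. Write each of its defining polynomials as a real valued polynomial in the $z_i$ and $\bar z_i$. Scale it by a positive number so that the absolute values of its coefficients sum to at most one.

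Start with $n$ vertices for $z_1,\dots,z_n$, and evaluate the polynomials one after another, one monomial at a time. To get a monomial, begin with a vertex fixed at its coefficient and multiply successively by the required $z_i$ or $\bar z_i$. Compute $\bar z_i$ afresh whenever it is needed. Then add the monomial to a running sum, which begins as a vertex fixed at $0$. Each operation uses a new box, whose inputs are identified with the vertices holding its arguments.

When a polynomial is finished, fix its output at $0$ if it should vanish. If it should be nonnegative, join its output by a cable of length one to a new vertex fixed at $1$.

In any configuration all boxes compute correctly, so $z\in X$. Conversely, if $z\in X$ then all intermediate values lie in the closed unit disc, and all final conditions hold. The configurations over $z$ are then the product of the corresponding fibers of the boxes. So the configuration space is an analytically trivial finite cover of $X$, with one sheet if the boxes are cabled.

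For the decomposition tree, take a path with one node for each operation. Its bag contains the $n$ input vertices, the vertices of the box, the vertex holding the current running sum, and the fixed end of any final cable attached at this step. Every other intermediate result is used within two operations after it is produced, and we keep it in the bags until then. The bags have at most $n$ plus a constant number of elements. This proves Theorem 5.

## How to make two wires cross

Finally we prove Theorem 6. We will transmit the position of a vertex along two wires, each carrying one real number. Wires will cross by a version of the familiar crossover made of three additions, used for real variables in [DKMR]. No actual addition is needed, only three copies of one relation.

Let $|\omega|=1$. A *dial* of direction $\omega$ is a vertex joined by a unit rod to its own fixed vertex at $\omega(1+\sqrt{-1})$. Its *rest position* is $\omega$, where its circle is tangent to the direction $\omega$. A *hub* is a vertex with rest position $0$. Hubs will be joined to dials by unit rods.

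By the implicit function theorem, a hub at $z$ near $0$ puts an adjacent dial near $\omega$ at a unique point $\alpha_\omega(z)$. The map $\alpha_\omega$ is analytic, and its derivative at $0$ is orthogonal projection to the line $\mathbb R\omega$. So for any finite set of pairwise nonparallel directions there is a $\delta>0$ with the following properties, for hubs and dials within $\delta$ of their rest positions.

1. A hub at $z$ and a dial of direction $\omega$ are at distance one exactly when the dial is at $\alpha_\omega(z)$.
2. For $\omega\ne\omega'$, the map $(\alpha_\omega,\alpha_{\omega'})$ is an analytic coordinate system on the disc $|z|\le\delta$.

Now take $\mathcal L$. For each edge $e=uv$, make a new vertex $u_e$ and replace $e$ by an edge $u_ev$ of the same length and type. Draw this graph in the plane without crossings, with $u_e$ close to $v$. Then draw two simple arcs, the *wires*, from $u$ to $u_e$. We arrange that away from their ends the wires miss the graph, and meet each other only in finitely many transverse double points.

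Give the wires pairwise nonparallel directions, and reserve one more direction for the crossings. The crossings cut each wire into segments. On each segment put a dial with the direction of its wire. Regard all the vertices $u$ and $u_e$ as hubs, and join them to the dials on the segments which end there.

At a crossing we see four dials $x,y,x',y'$ in cyclic order, with $x$ and $x'$ on the same wire. Put a dial $s$ of the reserved direction at the crossing point. In three of the four sectors put a hub, joined respectively to
$$\{x,y,s\},\qquad\{y,x',s\},\qquad\{x',y',s\}.$$
The resulting graph is planar.

Tether each dial, and each hub which is not fixed, by a cable of length $\delta$ to a new vertex fixed at its rest position. This keeps the graph planar.

By property 2), two hubs joined to the same two dials coincide. So the three hubs at a crossing coincide, and then $x=x'$ and $y=y'$ by property 1). Thus all dials along a wire agree, and $u_e=u$. So each configuration of the new linkage restricts to one of $\mathcal L$.

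For the converse, note that $\delta$ depends only on the directions. Since $\mathcal C(\mathcal L)$ is compact, we may assume that $\mathcal L$ was first rescaled so that its vertices always lie as close to $0$ as we please. A configuration of $\mathcal L$ then determines the dials on the wires by 1), the hubs at the crossings by 2), and the dials $s$ by 1). These all depend analytically on the configuration, and we may assume they stay within $\delta/4$ of their rest positions. So restriction is an analytic isomorphism.

If $\mathcal L$ is classical, we must get rid of the tethers. For a vertex with rest position $o$, use instead a chain of two rods of length $\delta/3$ leading to a vertex fixed at $o+\delta/3$. This still keeps the vertex within $\delta$ of $o$, so the argument above still applies. In the configurations which occur, the ends of the chain are between $\delta/12$ and $7\delta/12$ apart. So its middle joint has exactly two positions, each varying analytically. We get an analytically trivial finite cover, and Theorem 6 is proved.

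## Miscellaneous Comments

The bound in Theorem 3 has the right order in both $m$ and $k$. Let $n=2^r$, and take $m$ disjoint copies of a linkage of treewidth at most $n+c$ with configuration space $\mathbb RP^n$. The treewidth does not change, and the configuration space is $(\mathbb RP^n)^m$. The product of the $m$ generators has degree $m$. Its $n$-th power is a nonzero iterated Steenrod square, of degree $mn$.

In the lower bounds, the fixed vertices may be treated as constants and deleted before computing the treewidth. The bounds also hold for moduli spaces of unpinned classical linkages modulo orientation preserving motions, since these are obtained by fixing one rod. One must not divide by reflections as well. The moduli space of a polygon with one sufficiently long side is a sphere, and its quotient by reflection is a real projective space.

Universality theorems are often stated locally, saying that every singularity occurs up to a smooth factor. Bounded treewidth prevents this too.

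**Lemma 7.6.** *Suppose $\mathcal L$ has treewidth $k$, and some open subset of $\mathcal C(\mathcal L)$ is semialgebraically homeomorphic to the product of $\mathbb R^e$ with the open cone on a compact polyhedron $Y$. Then $Y$ is homotopy equivalent to the solution space of a system with $d=2$ and treewidth at most $k+3$.*

**Proof:** Let $\Sigma$ correspond to $\mathbb R^e$ times the cone point. Near a smooth point of $\Sigma$, some $e$ of the real coordinates form a chart on $\Sigma$. Call them $u$, and let $s$ be the inverse of this chart. Put $\rho(x)=|x-s(u(x))|^2$. By Hardt's theorem, the map $(u,\rho)$ is trivial over $U\times(0,\epsilon)$ for some open ball $U$ and some $\epsilon>0$. Fix $u_0\in U$, and let $Y'$ be the fiber over $(u_0,\epsilon/2)$.

Now $s(u_0)$ has two neighborhood bases, one from the cone structure and one from $(u,\rho)$. After removing $\Sigma$, their small members have the homotopy types of $Y$ and $Y'$ respectively, and inclusions within each basis are homotopy equivalences. Nesting them as in Lemma 6.1 shows that $Y\simeq Y'$.

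The compact set $Y'$ is cut out of $\mathcal C(\mathcal L)$ by fixing some coordinates and prescribing a sum of squares. The first conditions involve one variable each. For the sum, take a rooted decomposition in which each node has at most two children, and assign each vertex to one bag containing it. Add a variable for each node, constrained to equal the partial sum over the vertices assigned at or below it. Each bag needs only its own new variable and those of its children. ∎

For example, the symmetric matrices of size $n+1$ and rank at most one form a cone on two copies of $\mathbb RP^n$. By Lemma 7.6 and Theorem 3, this singularity cannot occur, with any smooth factor, unless the treewidth exceeds $n/8-4$.

Theorem 3 also shows that no reduction from general polynomial systems to systems of bounded treewidth with compact solution spaces can preserve homotopy type. It does not settle the complexity of deciding whether such systems have a solution, since a reduction is not obliged to preserve topology.

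Lastly, closed hyperbolic manifolds exist in every dimension $n\ge2$. So the least treewidth which suffices for all closed $n$-manifolds lies between $(n-3)/2$ and $n+c$. I do not know the correct coefficient of $n$.

&nbsp;

[A+] Z. Abel, E. Demaine, M. Demaine, S. Eisenstat, J. Lynch and T. Schardl, Who needs crossings?: Noncrossing linkages are universal, and deciding (global) rigidity is hard, arXiv:2510.17737.

[Ab] H. Abelson, Lower bounds on information transfer in distributed computations, J. ACM 27 (1980).

[AK] S. Akbulut and H. King, On approximating submanifolds by algebraic sets and a solution to the Nash conjecture, Invent. Math. 107 (1992).

[BCP] S. Basu, N. Cox and S. Percival, On the Reeb spaces of definable maps, arXiv:1804.00605.

[BCR] J. Bochnak, M. Coste and M.-F. Roy, Real Algebraic Geometry, Springer (1998).

[CM] J. Cruickshank and J. McLaughlin, Series parallel linkages, arXiv:0911.5293.

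[DKMR] M. Dobbins, L. Kleist, T. Miltzow and P. Rzążewski, Completeness for the complexity class $\forall\exists\mathbb R$ and area-universality, arXiv:1712.05142.

[F] M. Farber, Invitation to Topological Robotics, European Math. Soc. (2008).

[G] M. Gromov, Volume and bounded cohomology, Publ. I.H.E.S. 56 (1982).

[Gh] M. Grohe, The complexity of homomorphism and constraint satisfaction problems seen from the other side, J. ACM 54 (2007).

[HSW] K. Huszár, J. Spreer and U. Wagner, On the treewidth of triangulated 3-manifolds, arXiv:1712.00434.

[K] H. King, Planar linkages and algebraic sets, arXiv:math/9807023.

[K2] H. King, Configuration spaces of linkages in $\mathbb R^n$, arXiv:math/9811138.

[KL] D. Kotschick and C. Löh, Fundamental classes not representable by products, J. London Math. Soc. 79 (2009).

[KM] M. Kapovich and J. Millson, Universality theorems for configuration spaces of planar linkages, Topology 41 (2002).

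[Ko] M. Kourganoff, Universality theorems for linkages in homogeneous surfaces, arXiv:1407.6815.

[LS] J. Lannes and L. Schwartz, À propos de conjectures de Serre et Sullivan, Invent. Math. 83 (1986).

[LT] R. Lipton and R. Tarjan, A separator theorem for planar graphs, SIAM J. Appl. Math. 36 (1979).

[M] L. Menichi, P-th powers in mod p cohomology of fibers, arXiv:math/0101221.

[RS] N. Robertson and P. Seymour, Graph minors V. Excluding a planar graph, J. Combin. Theory B 41 (1986).
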